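\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\title{Directional Degrees, with applications to Kakeya Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the degree of a homogeneous polynomial \emph{in a given direction} to give simpler proofs of the following known results.
\begin{enumerate}
\item Every Kakeya set in $\F_q^n$ has at least $q^n/(2-1/q)^n$ points (Dvir, Kopparty, Saraf and Sudan). We apply one short lemma twice, count monomials, and take Cartesian powers. The proof takes no derivatives and has no parameters to balance.
\item The denominator can be lowered to $(2-1/q)^{n-1}$, which is asymptotically sharp (Bukh and Chao). We show that this is a formal consequence of the first bound. The deduction is one paragraph long and involves no polynomials.
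\item The first bound has a statistical version for curves, which underlies the randomness mergers of Dvir, Kopparty, Saraf and Sudan. We recover it with the same constants.
\end{enumerate}
The lemma says that, on average over directions, a homogeneous polynomial keeps at least a $1-1/q$ fraction of its degree. The constant in the Kakeya bound then comes from the identity $1-(1-1/q)^2=(2-1/q)/q$.
\end{abstract}

\section{Introduction}

This paper simplifies the proof of the lower bound on finite field Kakeya sets due to Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}. Their argument has three stages. Linear algebra supplies a polynomial that vanishes to high order on the set. Its Hasse derivatives are then restricted to lines, to show that its leading homogeneous part vanishes to fairly high order everywhere. Finally, a Schwartz--Zippel lemma with multiplicities shows that its degree must be large.

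The middle stage is the delicate one, and most of the supporting machinery is there to serve it. We show that if one measures a polynomial by its \emph{directional degrees}, then this stage and the last one become two instances of a single elementary lemma, and the machinery can be dropped. We state the results first and then compare the proofs.

\subsection{Kakeya Sets and Earlier Bounds}

Let $\F_q$ be the field with $q$ elements. We call $K\subseteq\F_q^n$ a \emph{Kakeya set} if for each $b\in\F_q^n$ there is an $a\in\F_q^n$ with $a+tb\in K$ for all $t\in\F_q$. Wolff~\cite{Wolff} asked how small such a set can be. Dvir~\cite{Dvir}, with a refinement by Alon and Tao, proved that $|K|\ge q^n/n!$, and Saraf and Sudan~\cite{SS} replaced $n!$ by an exponential in $n$. Our main subject is the next bound in this sequence.

\begin{theorem}[{\cite[Theorem 11]{DKSS}}]\label{thm:main}
Every Kakeya set $K\subseteq\F_q^n$ satisfies $|K|\ge\big(\frac{q}{2-1/q}\big)^n$. In particular $|K|\ge q^n/2^n$.
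\end{theorem}

The simplest earlier proof that we know is the streamlined form of the original argument in Tao's survey~\cite[Section 2]{Tao}, written there for the bound $q^n/2^n$. The argument was extended to higher-dimensional subspaces in~\cite{KLSS}, and recast in terms of shift operators by Luo~\cite{Luo}. All of these treatments rely on Hasse derivatives.

There are Kakeya sets of size $q^n/2^{n-1}+O_n(q^{n-1})$ (see~\cite{SS}). The remaining factor of two stood until 2021, when Bukh and Chao removed it.

\begin{theorem}[{\cite[Theorem 1]{BC}}]\label{thm:sharp}
Every Kakeya set $K\subseteq\F_q^n$ satisfies $|K|\ge q^n/(2-1/q)^{n-1}$.
\end{theorem}

Their proof refines that of~\cite{DKSS}. It uses a specially shaped space of polynomials, vanishing conditions that depend on the lines through each point, and a computation of polytope volumes. We obtain Theorem~\ref{thm:sharp} by applying Theorem~\ref{thm:main} to a set assembled from the slices of $K$. As far as we know, this implication has not been observed before.

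\subsection{Curves and Mergers}

The mergers and extractors of~\cite{DKSS}, which build on those of Dvir and Wigderson~\cite{DW}, depend on the method of multiplicities through one statement, a statistical Kakeya theorem for curves~\cite[Theorem 13]{DKSS}. We reprove it as Theorem~\ref{thm:curves}. The passage from there to mergers and extractors is unchanged, and we do not repeat it.

\subsection{Technique: Directional degrees}

The degree of a homogeneous polynomial $F$ in the direction $v$, written $\deg_vF$, is the degree of $F(X+Tv)$ in $T$. We prove that for a Kakeya set $K$,
\begin{equation}\label{eq:key}
\max_{v\in K}\ \deg_vF\ \ge\ (1-1/q)^2\deg F .
\end{equation}
To see where the constant comes from, suppose that $F$ is a product of linear forms. Then $\deg_vF$ counts the factors that do not vanish at $v$. We expect to lose a $1/q$ fraction of them in choosing a random direction $b$, and a $1/q$ fraction of the rest in choosing a random point on the line of $K$ with that direction. Lemma~\ref{lem:avg} shows that a general $F$ does no worse at either step. On the other hand, when $K$ is small, linear algebra produces an $F$ that violates~\eqref{eq:key}.

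The two steps simply multiply, and this is the source of the savings. We do not need Hasse derivatives or the rules for iterating them, for composing them with a line, and for passing to leading homogeneous parts (statements 4--7 of~\cite{DKSS}). The propagation of multiplicities (their Claim 12), with its three interlocking parameters, is replaced by applying Lemma~\ref{lem:avg} to one coefficient of $F$. The one step we add is a two-line passage to Cartesian powers.

Our proof descends from that of~\cite{DKSS}, and several of its ingredients are borrowed. In their notation $\deg_vF=\deg F-\mathrm{mult}(F,v)$, although we never use this. Under that translation, Lemma~\ref{lem:avg} is a homogeneous version of their Schwartz--Zippel lemma over $\F_q$, and Proposition~\ref{prop:count} is their interpolation step with the degree sent to infinity. We prove both from scratch; the proof of Lemma~\ref{lem:avg} shortens the factor-and-slice induction in~\cite[Section 2]{Tao}. Using homogeneous polynomials, and then Cartesian powers to make up for the lost dimension, goes back to the first argument in~\cite{Dvir}. Products of slices appear in the constructions of small Kakeya sets in~\cite{SS,KLSS}. Our contributions are the derivation of~\eqref{eq:key} from a single lemma and the use of shifted products of slices to obtain the sharp lower bound.

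\paragraph{Organization of this paper.}
Sections~\ref{sec:prelim} and~\ref{sec:kakeya} contain the whole proof of Theorem~\ref{thm:main}. The last two sections are independent supplements: Section~\ref{sec:sharp} deduces Theorem~\ref{thm:sharp}, and Section~\ref{sec:curves} treats curves. None of the proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

Here we define directional degrees and prove the one lemma about them that we need.

\subsection{Definition and basic properties}

A \emph{form} is a homogeneous polynomial over $\F_q$. We write $X=(X_1,\dots,X_n)$, and $T$ is one further variable.

\begin{definition}[Directional degree]
For a form $F(X)$ and a vector $v\in\F_q^n$, let $\deg_vF$ be the degree in $T$ of the polynomial $F(X+Tv)\in\F_q[X,T]$. (The zero polynomial has degree $-\infty$.)
\end{definition}

If $v$ is the $i$th standard basis vector, then $\deg_vF$ is the ordinary degree of $F$ in $X_i$. Degrees in $T$ add under multiplication, so
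\begin{equation}\label{eq:add}
\deg_v(FG)=\deg_vF+\deg_vG .
\end{equation}
If $L:\F_q^k\to\F_q^n$ is linear and $u\in\F_q^k$, then substituting $X=LY$ in $F(X+T\,Lu)$ cannot raise the degree in $T$, so
\begin{equation}\label{eq:sub}
\deg_{Lu}F\ \ge\ \deg_u(F\circ L).
\end{equation}
For invertible $L$ the substitution can be undone and equality holds. We may therefore compute directional degrees in any basis.

\subsection{The degree in a random direction}

\begin{lemma}\label{lem:avg}
Let $F$ be a nonzero form of degree $d$ in $n$ variables, and let $v$ be uniformly distributed on $\{1\}\times\F_q^{n-1}$. Then
\[
\E[\deg_vF]\ \ge\ (1-1/q)\,d .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The factors of a form are forms, and by~\eqref{eq:add} both sides are additive over factors. So we may assume that $F$ is irreducible.

If $d=1$, then $F(X+Tv)=F(X)+TF(v)$. Thus $\deg_vF=1$ unless $F(v)=0$, which has probability at most $1/q$. This includes the base case, since an irreducible form in one variable is linear.

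If $d>1$, then for each $c\in\F_q$ the form $F$ is not divisible by $X_n-cX_1$. Hence
\[
F_c=F(X_1,\dots,X_{n-1},cX_1)
\]
is a nonzero form of degree $d$ in $n-1$ variables. By~\eqref{eq:sub} we have $\deg_{(u,c)}F\ge\deg_uF_c$ for all $u\in\{1\}\times\F_q^{n-2}$. Average over $u$ using the induction hypothesis, and then over $c$.
\end{proof}

\section{The lower bound for Kakeya sets}\label{sec:kakeya}

Proposition~\ref{prop:key} establishes~\eqref{eq:key}, and Proposition~\ref{prop:count} turns any inequality of this kind into a bound on the size of the set. Theorem~\ref{thm:main} follows by combining them.

\begin{proposition}\label{prop:key}
Let $K\subseteq\F_q^n$ be a Kakeya set and let $F(X)$ be a nonzero form of degree $d$. Then $\deg_vF\ge(1-1/q)^2d$ for some $v\in K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:avg} there is a $b\ne0$ with $\deg_bF\ge(1-1/q)d$. Take a line $\{a+tb:t\in\F_q\}$ in $K$. If $a$ is a multiple of $b$, then $b\in K$ and we are done. Otherwise, change coordinates so that $a$ and $b$ are the first and second basis vectors, and write
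\[
F=\sum_M G_M(X_1,X_2)\cdot M,
\]
where $M$ runs over the monomials in $X_3,\dots,X_n$. Each $G_M$ is a form. The degree of $F$ in $X_2$ is $\deg_bF$, so some nonzero $G_M$ has degree at least $(1-1/q)d$.

By Lemma~\ref{lem:avg} again, there is a $t\in\F_q$ with $\deg_{(1,t)}G_M\ge(1-1/q)^2d$. Put $v=a+tb\in K$. The coefficient of $M$ in $F(X+Tv)$ is $G_M(X_1+T,X_2+tT)$, and so $\deg_vF\ge\deg_{(1,t)}G_M$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $V\subseteq\F_q^n$ and $0<\kappa<1$. Suppose that every nonzero form $F(X)$ satisfies $\deg_vF\ge\kappa\deg F$ for some $v\in V$. Then $|V|\ge(1-\kappa)^{-(n-1)}$.
\end{proposition}

\begin{proof}
Consider the forms $F$ of degree $d\ge1$, and let $e=\lceil\kappa d\rceil$. In a basis whose first vector is $v$, the condition $\deg_vF<e$ says that no monomial divisible by $X_1^e$ occurs in $F$. It therefore amounts to $\binom{d-e+n-1}{n-1}$ homogeneous linear equations on the coefficients of $F$. (For $v=0$ it always holds.) By hypothesis, only $F=0$ satisfies this condition for all $v\in V$. So there are at least as many equations as unknowns:
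\[
|V|\binom{d-e+n-1}{n-1}\ \ge\ \binom{d+n-1}{n-1}.
\]
Divide by $d^{n-1}$ and let $d\to\infty$.
\end{proof}

From now on we write
\[
\rho=\frac{1}{1-(1-1/q)^2}=\frac{q}{2-1/q}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $r\ge1$ the Cartesian power $K^r$ is a Kakeya set in $\F_q^{nr}$, since the offset $a$ can be chosen separately in each factor. Propositions~\ref{prop:key} and~\ref{prop:count} give $|K|^r\ge\rho^{nr-1}$. Taking $r$th roots and letting $r\to\infty$, we get $|K|\ge\rho^n$.
\end{proof}

\section{The sharp bound from products of slices}\label{sec:sharp}

We now take powers of the slices of a Kakeya set, instead of powers of the set itself. Theorem~\ref{thm:sharp} is trivial in dimension one, and in higher dimensions it is contained in the following statement. As in~\cite{BC}, only the lines that cross the slices are needed.

\begin{theorem}\label{thm:slices}
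Suppose that $K\subseteq\F_q^{n+1}$ contains a line in the direction $(b,1)$ for every $b\in\F_q^n$. For $c\in\F_q$ let $K_c=\{x\in\F_q^n:(x,c)\in K\}$. Then
\[
\frac{|K|}{q}\ \ge\ \Big(\prod_{c\in\F_q}|K_c|\Big)^{1/q}\ \ge\ \rho^n .
\]
In particular $|K|\ge q^{n+1}/(2-1/q)^n$.
\end{theorem}

\begin{proof}
The first inequality compares the arithmetic and geometric means of the numbers $|K_c|$. For the second, choose for each $b\in\F_q^n$ a vector $a(b)$ such that $a(b)+cb\in K_c$ for all $c$. Let $c_1,\dots,c_{qr}$ list every element of $\F_q$ exactly $r$ times, and put
\[
K^*=\bigcup_{t\in\F_q}K_{c_1+t}\times\dots\times K_{c_{qr}+t}\ \subseteq\ \F_q^{nqr}.
\]
This is a Kakeya set: in the direction $(b_1,\dots,b_{qr})$ it contains the line whose $i$th block is $a(b_i)+(c_i+t)b_i$. Each of the $q$ products in the union uses every slice exactly $r$ times. So by Theorem~\ref{thm:main},
\[
q\Big(\prod_{c\in\F_q}|K_c|\Big)^r\ \ge\ |K^*|\ \ge\ \rho^{nqr}.
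\]
Take $(qr)$th roots and let $r\to\infty$.
\end{proof}

\section{The statistical bound for curves}\label{sec:curves}

A \emph{curve of degree at most $\Lambda$} in $\F_q^n$ is an $n$-tuple $C(U)$ of polynomials in $\F_q[U]$, each of degree at most $\Lambda$. It \emph{passes through} $x$ if $C(u)=x$ for some $u\in\F_q$. The proof below again multiplies two losses, one for choosing a curve and one for choosing a point on it. The second is now bounded by counting roots.

\begin{theorem}[{\cite[Theorem 13]{DKSS}}]\label{thm:curves}
Let $\lambda,\eta>0$, and let $\Lambda$ be a positive integer with $\Lambda<\eta q$. Let $S,K\subseteq\F_q^n$ with $|S|=\lambda q^n$. Suppose that through each $x\in S$ there passes a curve $C_x$ of degree at most $\Lambda$ such that $C_x(u)\in K$ for at least $\eta q$ values $u\in\F_q$. Then
\[
|K|\ \ge\ \left(\frac{\lambda q}{\Lambda\,\frac{\lambda q-1}{\eta q}+1}\right)^{n}.
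\]
\end{theorem}

\begin{proof}
Put $\alpha=1-\frac1{\lambda q}$ and $\beta=1-\frac{\Lambda}{\eta q}>0$. The claimed bound is $(1-\alpha\beta)^{-n}$. If $\alpha\le0$ it holds because $K$ is nonempty, so assume $\alpha>0$. Let $F$ be a nonzero form of degree $d$ in $n+1$ variables. By Proposition~\ref{prop:count}, applied to $\{1\}\times K\subseteq\F_q^{n+1}$, it suffices to find $y\in K$ with $\deg_{(1,y)}F\ge\alpha\beta d$.

\emph{Choosing a curve.} The numbers $d-\deg_{(1,x)}F$, for $x\in\F_q^n$, are nonnegative, and by Lemma~\ref{lem:avg} their sum is at most $dq^{n-1}$. Hence some $x\in S$ has $\deg_{(1,x)}F\ge\alpha d$. Put $C(U)=(1,C_x(U))$, and let $e_u=\deg_{C(u)}F$ for $u\in\F_q$.

\emph{Choosing a point.} Let $g(X,U)\,T^e$ be the leading term of $F(X+TC(U))$ as a polynomial in $T$. Then $g$ is nonzero and has degree at most $\Lambda e$ in $U$. Setting $U=u$ shows that $e\ge e_u$ for every $u$, and in particular $e\ge\alpha d$.

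Fix $u$ and write $F(X+TC(u))=\sum_{j\le e_u}F_j(X)\,T^j$. Substituting $X+T(C(U)-C(u))$ for $X$ gives
\[
F(X+TC(U))=\sum_{j\le e_u}F_j\big(X+T(C(U)-C(u))\big)\,T^j .
\]
Every factor $T$ that comes from the argument of $F_j$ is accompanied by a factor $U-u$. Hence $(U-u)^{e-e_u}$ divides $g$. As this holds for all $u$,
\[
\sum_{u\in\F_q}(e-e_u)\ \le\ \Lambda e .
\]
The summands are nonnegative, so one of the at least $\eta q$ values $u$ with $C_x(u)\in K$ has $e_u\ge\beta e\ge\alpha\beta d$. Take $y=C_x(u)$.
\end{proof}

\end{document}
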